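# A short proof of the uniform law for ranking with aggregated preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study supervised ranking procedures that pool partial preferences within each query through $U$-statistics of growing order. The consistency of these procedures rests on a uniform law of large numbers of Duchi, Mackey and Jordan. We give a short proof of this law whose only concentration tool is Hoeffding's lemma. Once the queries are fixed, the empirical risk is an average of weighted sums of independent terms, and only queries with too few observations contribute bias. The argument also yields convergence in mean under a weaker growth condition: for a fixed function class, the order of aggregation may be $o(n)$ rather than $o(\sqrt n)$. We complement this with a single explicit construction that proves both low-noise inconsistency theorems of the same authors.

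## 1. Introduction

The statistical analysis of a surrogate loss usually has two parts. One asks first whether minimizing the population surrogate risk solves the original problem, and then whether the empirical surrogate risk converges uniformly to its population counterpart. In binary classification the first question has a complete answer [1], and the second concerns averages of independent variables.

Both questions are harder in ranking, where an observation typically reveals only a click or a comparison of two items. Duchi, Mackey and Jordan [6, 7] showed that the usual convex pairwise surrogates are inconsistent for such data, even when the noise is low. Their remedy is to aggregate $k$ judgments on a query before evaluating the loss, and to average over all ways of selecting these judgments. (Cheng and Duchi [4] study the benefits of aggregation in other problems.) The main convergence result of [7], Theorem 4 there, is a uniform law of large numbers for the resulting empirical risk.

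The difficulty is that this risk combines $U$-statistics of growing order whose sample sizes and weights are both random. The original argument, as outlined in [7, Section 4], centers the empirical risk at its unconditional mean, which is a mixture over binomial sample sizes. One must then find the limit of this mixture and prove concentration while the judgments and their grouping into queries vary together.

We center at the *conditional* mean given the queries. The grouping is then fixed, and the empirical risk is an average of sums of independent terms with weights at most $2k/n$. A query observed at least $k$ times has no conditional bias, and any other query carries weight less than $k/n$. As a result, we need no binomial mixtures, no tail bounds for the sample sizes and no comparison between $U$-statistics on samples of different sizes. The proof consists of two applications of one elementary maximal inequality and a first-moment bound.

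The tools are classical. Writing a $U$-statistic as an average over disjoint blocks is due to Hoeffding [10, Section 5], and Clémençon, Lugosi and Vayatis [5] use this representation for pairwise ranking. Closest to our approach is the work of Hieu and Ledent [8] on contrastive learning (see also their refinement [9]). They apply the representation to class-wise $U$-statistics weighted by empirical class frequencies. The bound in [8] concerns finitely many classes and involves the smallest class probability. We form blocks for all queries at once, so that neither quantity appears.

Section 2 describes the setting. Section 3 states the uniform law and the finite-sample inequality behind it. Section 4, which is independent of Section 3, treats low-noise inconsistency. We conclude in Section 5 and give complete proofs in the appendices. No result of [6, 7] is used.

## 2. Risks based on aggregation

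We begin with the framework of [7], keeping its labels for assumptions and conditions. The data $(Q_i,Y_i)$, $i\le n$, are i.i.d. pairs of a query and a preference judgment. Queries take values in $\{1,2,\ldots\}$ with probabilities $p_q$. A *scoring function* $f$ assigns to each query a vector $f(q)\in\mathbb R^m$.

A measurable *structure function* $s$ maps finite sequences of judgments into a topological space $\mathcal S$. We do not require $s$ to be symmetric. We write $\mathbb E_q$ for expectation over judgments drawn i.i.d. from their conditional law given the query $q$.

**Assumption A.** For each $q$, the law of $s(Y_1,\ldots,Y_k)$ under $\mathbb E_q$ converges weakly to a law $\mu_q$ as $k\to\infty$.

The surrogate loss $\varphi:\mathbb R^m\times\mathcal S\to\mathbb R_+$ is continuous in its second argument. Its limiting risk and its risk at order $k$ are

$$
R_\varphi(f):=\sum_q p_q\int\varphi(f(q),s)\,d\mu_q(s),
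\qquad
R^k_\varphi(f):=\sum_q p_q\,g_k(f,q),
$$

where $g_k(f,q):=\mathbb E_q[\varphi(f(q),s(Y_1,\ldots,Y_k))]$.

To define the empirical risk, let $\mathcal B(q):=\{i\le n:Q_i=q\}$ be the *batch* of query $q$, and let $n_q$ be its size. For a set $I$ of indices, let $Y_I$ list the corresponding judgments in increasing order of index. For each nonempty batch, let $U_q(f)$ be the average of $\varphi(f(q),s(Y_I))$ over all $I\subset\mathcal B(q)$ of size $\min\{k,n_q\}$. Then

$$
\widehat R_{\varphi,n}(f):=\sum_{q:\,n_q>0}\frac{n_q}{n}\,U_q(f).
$$

## 3. Uniform laws

We now let the order $k=k_n$ depend on $n$, and we consider a nondecreasing sequence of nonempty classes $\mathcal F_n$ of scoring functions in a normed space. Three assumptions govern the queries, the loss and the classes.

**Assumption D.** For some $\beta,K_1>0$, we have $p_q\le K_1q^{-1-\beta}$ for all $q$.

**Assumption E.** There are finite positive constants $B_n,L_n$ such that, for all $q$, all $s\in\mathcal S$ and all $f,f'\in\mathcal F_n$,

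$$
0\le\varphi(f(q),s)\le B_n,\qquad
|\varphi(f(q),s)-\varphi(f'(q),s)|\le L_n\|f-f'\|.
$$

**Assumption F.** For each $\varepsilon>0$, the least number $N(\varepsilon,n)$ of balls of radius $\varepsilon$ needed to cover $\mathcal F_n$ is finite.

These assumptions make each $\mathcal F_n$ separable and all three risks $L_n$-Lipschitz on it, so the suprema below are measurable. Either of the next two conditions ensures that $k_n$ is large enough.

**Condition I.** There are $C,\rho>0$ such that $B_n=o(k_n^\rho)$ and, for all $q,n,k$ and $f\in\mathcal F_n$,

$$
\Bigl|g_k(f,q)-\lim_{k'\to\infty}g_{k'}(f,q)\Bigr|\le CB_nk^{-\rho}.
$$

**Condition I′.** There are $\varepsilon_n>0$ and covers of $\mathcal F_n$ by subsets $\mathcal F_n^i$, $i\le N(\varepsilon_n,n)$, each contained in a ball of radius $\varepsilon_n$, such that

$$
\max_i\inf_{f\in\mathcal F_n^i}\bigl|R_\varphi(f)-R_\varphi^{k_n}(f)\bigr|+2L_n\varepsilon_n\to0.
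$$

The last condition ensures that $k_n$ is not too large.

**Condition II.** We have $k_nB_n^{(1+\beta)/\beta}=o(n)$ and, for each $\varepsilon>0$,

$$
k_nB_n\sqrt{\log N\bigl(\varepsilon/(4L_n),n\bigr)}=o(\sqrt n).\tag{1}
$$

We can now state the uniform law, which contains Theorem 4 of [7].

**Theorem 1.** *Let Assumptions A, D, E and F hold, together with Condition II and one of Conditions I and I′. Then*

$$
\sup_{f\in\mathcal F_n}\bigl|\widehat R_{\varphi,n}(f)-R_\varphi(f)\bigr|\to0
$$

*in mean, and hence in probability. The same is true if the factor $k_n$ in* (1) *is replaced by $\sqrt{k_n}$.*

All of the probabilistic work lies in the following inequality for finite classes. We prove it, and deduce the theorem, in Appendix A.

**Proposition 1.** *Let $\mathcal G$ be a nonempty set of at most $N$ scoring functions whose losses $\varphi(f(q),s)$ all lie in $[0,B]$. For every query distribution and all $k,n\ge1$,*

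$$
\mathbb E\max_{f\in\mathcal G}\bigl|\widehat R_{\varphi,n}(f)-R^k_\varphi(f)\bigr|
\le 2B\sqrt{\frac{k\log(2N)}{n}}+B\sum_q\min\Bigl\{p_q,\frac kn\Bigr\}.
$$

The first term is the usual fluctuation for $n/k$ independent observations. The second bounds the contribution of batches with fewer than $k$ members. The two terms correspond to the two requirements of Condition II. For a fixed class, no tail assumption is needed.

**Corollary 1.** *Let Assumptions A, E and F hold, with $\mathcal F_n$, $B_n$ and $L_n$ independent of $n$. If $k_n\to\infty$ and $k_n=o(n)$, the conclusion of Theorem 1 holds for every query distribution.*

The requirement $k_n=o(n)$ cannot be relaxed in general. Take a single query, fair coin flips $Y_i\in\{0,1\}$, the structure $s(Y_1,\ldots,Y_k)=Y_1$ and the loss $\varphi(\alpha,s)=s$. The empirical risk is then a weighted average of the $Y_i$ in which $Y_1$ has weight $w=\min\{k_n/n,1\}$. It is bounded and has variance at least $w^2/4$, so it converges in probability to a constant only if $k_n/n\to0$.

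## 4. Low-noise inconsistency without aggregation

We turn to the negative results that motivate aggregation. Here the structure is a single judgment $Y$, the weighted adjacency matrix of a directed acyclic graph on $m\ge3$ items. The target loss is

$$
L(\alpha,Y)=\sum_{i<j}Y_{ij}1(\alpha_i\le\alpha_j)+\sum_{i>j}Y_{ij}1(\alpha_i<\alpha_j).
$$

For a law $\mu$ of $Y$, let $\ell(\alpha,\mu)$ and $\ell_\varphi(\alpha,\mu)$ be the expectations of $L(\alpha,Y)$ and $\varphi(\alpha,Y)$. *Structure consistency* requires that, for every $\mu$,

$$
\inf_\alpha\ell_\varphi(\alpha,\mu)
<\inf\{\ell_\varphi(\alpha,\mu):\alpha\text{ does not minimize }\ell(\cdot,\mu)\}.\tag{2}
$$

Put $d_{ij}:=\mathbb E_\mu[Y_{ij}-Y_{ji}]$. The law $\mu$ is *low-noise* if $d_{il}\ge d_{ij}+d_{jl}$ whenever $d_{ij}$ and $d_{jl}$ are positive. The next statement combines Theorems 2 and 3 of [7].

**Theorem 2.** *Let $\phi:\mathbb R\to\mathbb R_+$ be convex, let $h$ be real-valued, and let $\varphi$ be a nonnegative surrogate of one of the forms*

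$$
\sum_{i,j}h(Y_{ij})\,\phi(\alpha_i-\alpha_j)\ \text{ with } h(0)=0,
\qquad
\sum_{i,j:\,Y_{ij}>0}\phi\bigl(\alpha_i-\alpha_j-h(Y_{ij})\bigr).
$$

*Then* (2) *fails for some low-noise law $\mu$.*

The use of three-item examples and first-order optimality conditions goes back to [6]. Calauzènes, Usunier and Gallinari [3] give related impossibility results for more general convex surrogates. Our proof, in Appendix B, chooses an incorrect score vector first and then solves for a law under which it minimizes the surrogate risk. This handles both forms at once and needs no differentiability.

## 5. Conclusions

Conditioning on the queries reduces the uniform law for aggregated ranking risks to a maximal inequality for independent variables. The reduction shortens the analysis and improves the dependence of the fluctuation term on the aggregation order from $k$ to $\sqrt k$. It uses no regularity of the structure function. It would be interesting to identify stability conditions on that function under which the dependence on $k$ disappears, so that entire batches could be aggregated.

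## Appendix A: Proofs of the uniform laws

We use Hoeffding's lemma [10]: if $X\in[0,B]$, then $\mathbb Ee^{\lambda(X-\mathbb EX)}\le e^{\lambda^2B^2/8}$ for all real $\lambda$. It has the following standard consequence (cf. [2, Section 2.5]).

Let $X_1,\ldots,X_J$ be independent random vectors in $[0,B]^{\mathcal G}$, where $|\mathcal G|\le N$. Let $V=\sum_jw_jX_j$, where the weights $w_j\in[0,w]$ sum to one. Then

$$
\mathbb E\|V-\mathbb EV\|_\infty\le B\sqrt{w\log(2N)/2}.\tag{3}
$$

Indeed, $\sum_jw_j^2\le w$, so for $\lambda>0$, Jensen's inequality and the lemma give

$$
e^{\lambda\mathbb E\|V-\mathbb EV\|_\infty}
\le\sum_{f\in\mathcal G}\sum_{\pm}\mathbb Ee^{\pm\lambda(V(f)-\mathbb EV(f))}
\le2Ne^{\lambda^2B^2w/8}.
$$

Taking logarithms and optimizing over $\lambda$ yields (3).

### A.1. Proof of Proposition 1

Let $\mathbb E'$ denote expectation given $Q_1,\ldots,Q_n$. Under this conditioning the judgments are independent, and those in batch $q$ have the conditional law given $q$. View all risks as vectors indexed by $\mathcal G$, and put

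$$
\bar g(f):=\frac1n\sum_{i=1}^ng_k(f,Q_i)=\sum_q\frac{n_q}{n}g_k(f,q).
$$

We bound the three terms in the decomposition

$$
\widehat R_{\varphi,n}-R^k_\varphi
=(\widehat R_{\varphi,n}-\mathbb E'\widehat R_{\varphi,n})
+(\mathbb E'\widehat R_{\varphi,n}-\bar g)
+(\bar g-R^k_\varphi).
$$

*Fluctuation of the judgments.* Fix the queries. In each nonempty batch, choose $b_q:=\max\{1,\lfloor n_q/k\rfloor\}$ disjoint blocks $I_{q,1},\ldots,I_{q,b_q}$ of size $\min\{k,n_q\}$, and set

$$
V(f):=\sum_{q:\,n_q>0}\ \sum_{j=1}^{b_q}\frac{n_q}{nb_q}\,\varphi\bigl(f(q),s(Y_{I_{q,j}})\bigr).
$$

The summands are independent because the blocks are disjoint. Their weights sum to one and are at most $2k/n$, since $b_q\ge n_q/(2k)$. Thus (3) applies to $V$ with $w=2k/n$.

Under a uniformly random choice of the blocks, each block is a uniform subset of its batch of the prescribed size. Hence the average of $V$ over all choices is $\widehat R_{\varphi,n}$, and the triangle inequality gives

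$$
\mathbb E'\|\widehat R_{\varphi,n}-\mathbb E'\widehat R_{\varphi,n}\|_\infty\le B\sqrt{k\log(2N)/n}.
$$

*Small batches.* If $n_q\ge k$, then $\mathbb E'U_q(f)=g_k(f,q)$. For any other nonempty batch, these quantities differ by at most $B$. Therefore

$$
\mathbb E\|\mathbb E'\widehat R_{\varphi,n}-\bar g\|_\infty
\le B\sum_q\mathbb E\Bigl[\frac{n_q}{n}1(n_q<k)\Bigr]
\le B\sum_q\min\Bigl\{p_q,\frac kn\Bigr\}.
$$

*Fluctuation of the queries.* The vector $\bar g$ is an average of $n$ i.i.d. vectors with mean $R^k_\varphi$. By (3) with $w=1/n$,

$$
\mathbb E\|\bar g-R^k_\varphi\|_\infty\le B\sqrt{\log(2N)/(2n)}.
$$

Adding the three bounds proves the proposition. ∎

### A.2. Proof of Theorem 1

We first check that $\sup_{\mathcal F_n}|R_\varphi^{k_n}-R_\varphi|\to0$. Since $\varphi(f(q),\cdot)$ is bounded and continuous, Assumption A identifies $\lim_kg_k(f,q)$ with $\int\varphi(f(q),s)\,d\mu_q(s)$. Under Condition I, the supremum is thus at most $CB_nk_n^{-\rho}\to0$. Under Condition I′, the $2L_n$-Lipschitz function $R_\varphi^{k_n}-R_\varphi$ varies by at most $4L_n\varepsilon_n$ on each $\mathcal F_n^i$. The supremum is then at most twice the quantity in that condition.

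It remains to compare $\widehat R_{\varphi,n}$ with $R_\varphi^{k_n}$. Fix $\varepsilon>0$ and put $N_n:=N(\varepsilon/(4L_n),n)$. Form $\mathcal G$ by choosing one point of $\mathcal F_n$ from each ball of a minimal cover. Every $f\in\mathcal F_n$ is within $\varepsilon/(2L_n)$ of $\mathcal G$, and $\widehat R_{\varphi,n}-R_\varphi^{k_n}$ is $2L_n$-Lipschitz. Proposition 1 therefore gives

$$
\mathbb E\sup_{\mathcal F_n}\bigl|\widehat R_{\varphi,n}-R_\varphi^{k_n}\bigr|
\le\varepsilon+2B_n\sqrt{\frac{k_n\log(2N_n)}{n}}
+B_n\sum_q\min\Bigl\{p_q,\frac{k_n}{n}\Bigr\}.\tag{4}
$$

By Assumption D, for every $x>0$,

$$
\sum_q\min\{p_q,x\}\le\int_0^\infty\min\{K_1u^{-1-\beta},x\}\,du
=(1+\beta^{-1})K_1^{1/(1+\beta)}x^{\beta/(1+\beta)}.
$$

The last term of (4) thus tends to zero, because $k_nB_n^{(1+\beta)/\beta}=o(n)$. Along the indices with $N_n\ge2$, we have $\log(2N_n)\le2\log N_n$. The middle term then tends to zero by (1), even with $\sqrt{k_n}$ in place of $k_n$.

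Along the indices with $N_n=1$, condition (1) gives no information. For these $n$, however, every $f\in\mathcal F_n$ is within $\varepsilon/(2L_n)$ of a member of $\mathcal F_1$, so (4) holds with the constant $B_1+\varepsilon$ in place of $B_n$. It then suffices to know that $k_n=o(n)$. This follows from the first part of Condition II, since nesting keeps $B_n$ bounded away from zero unless all losses vanish, in which case the theorem is trivial.

The left side of (4) therefore has limit superior at most $\varepsilon$. Since $\varepsilon$ was arbitrary, the theorem follows. ∎

### A.3. Proof of Corollary 1

In (4), $B_n$ and $N_n$ are now constant. The middle term tends to zero because $k_n=o(n)$, and the last does so by dominated convergence. Assumption A and dominated convergence also give $R_\varphi^{k_n}\to R_\varphi$ pointwise. This convergence is uniform, since the risks share a Lipschitz constant and the class is totally bounded. ∎

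## Appendix B: Proof of Theorem 2

We use only judgments consisting of one edge $i\to j$ of weight one. On such a judgment, the surrogate equals $\psi(\alpha_i-\alpha_j)$, where $\psi=h(1)\phi$ or $\psi=\phi(\cdot-h(1))$. In both cases $\psi$ is nonnegative and convex. (In the first case, if $h(1)<0$, nonnegativity forces $\psi=0$.) The target risk is

$$
\ell(\alpha,\mu)=\text{constant}+\sum_{i<j}d_{ij}1(\alpha_i\le\alpha_j).
$$

Our laws will have $d_{12}>0$ and $d_{ij}\ge0$ for all $i<j$. Hence no $\alpha$ with $\alpha_1\le\alpha_2$ minimizes $\ell(\cdot,\mu)$.

Let $-a$ be a subgradient of $\psi$ at $0$. If $a\le0$, then $\psi(u)\ge\psi(0)$ for $u\ge0$, so $\inf_{u\le0}\psi(u)=\inf_u\psi(u)$. The point mass on the edge $1\to2$ is then low-noise and violates (2).

Suppose $a>0$. The continuous function $\psi(u)+au/2$ exceeds $\psi(0)$ for $u<0$ and tends to infinity as $u\to\infty$. It therefore has a minimizer $t\ge0$, and $-a/2\in\partial\psi(t)$. Let $-b$ be the left derivative of $\psi$ at $-t$. Convexity gives $b\ge a$.

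Let $\mu$ give the edges $1\to2$, $2\to3$, $1\to3$ and $3\to1$ probabilities proportional to $1$, $2$, $8$ and $5a/b$. Then $(d_{12},d_{23},d_{13})$ is proportional to $(1,2,8-5a/b)$. Since $8-5a/b\ge3$, the law is low-noise. Its surrogate risk is a positive multiple of

$$
\psi(\alpha_1-\alpha_2)+2\psi(\alpha_2-\alpha_3)+8\psi(\alpha_1-\alpha_3)+\frac{5a}{b}\,\psi(\alpha_3-\alpha_1).
$$

At $\alpha^*=(t,t,0,\ldots,0)$, this convex function has the subgradient

$$
-a(e_1-e_2)-a(e_2-e_3)-4a(e_1-e_3)-5a(e_3-e_1)=0,
$$

where the $e_i$ are the standard basis vectors. Thus $\alpha^*$ minimizes the surrogate risk. Since $\alpha_1^*=\alpha_2^*$, it does not minimize the target risk, and (2) fails. ∎
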